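\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On Network Containment in Tree-child and Reticulation-visible Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic networks describe evolutionary histories in which lineages both split and merge. One way to compare two such histories is to ask whether one network contains the other. Janssen and Murakami solved this problem, {\sc Network Containment}, in linear time for pairs of semi-binary tree-child networks. In this paper, we solve it in linear time whenever the larger network is tree-child, with no condition on the degrees or on the smaller network. We also settle their three conjectures on containment and cherry-picking sequences. We then move to reticulation-visible networks, where we obtain a linear-time algorithm for bounded degrees. This algorithm runs in polynomial time if the larger network has indegrees at most two, or if the smaller network has bounded outdegrees. Finally, we show that the problem is NP-complete on a class of binary networks for which {\sc Tree Containment} takes polynomial time.
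\end{abstract}

\section{Introduction}\label{sec:intro}
When a network is proposed as the history of a set of species, the histories of the parts of their genomes should fit inside it. If such a history is a tree, checking this is the problem {\sc Tree Containment}. It is NP-complete \citep{kanj}, but polynomial-time solvable for binary tree-child networks \citep{iersel} and for binary reticulation-visible networks \citep{bordewich,gdz}. Linear-time algorithms are known for the latter class \citep{gunawan,weller} and for binary nearly stable networks \citep{gambette}.

\citet{jm} introduced {\sc Network Containment}, in which the smaller history is a network too. Here $N$ \emph{contains} $N'$ if $N'$ arises from a subnetwork of $N$ by contracting edges. Using the cherry-picking sequences of \citet{linz}, they solved the problem in linear time when both networks are tree-child and \emph{semi-binary}, meaning that all tree nodes have outdegree two. They conjectured a characterization of containment for tree-child networks of arbitrary degrees, and made two further conjectures on classes of cherry-picking networks. They also asked whether {\sc Network Containment} is tractable on every class on which {\sc Tree Containment} is.

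High outdegrees cause difficulty even when $N'$ is a tree, a case known as {\sc Soft Tree Containment}. For semi-binary reticulation-visible networks, this case takes cubic time if all indegrees are at most two, and is NP-complete if indegree three is allowed \citep{bmw,bw}. Recently, \citet{uz} gave the first polynomial-time algorithm for a tree and a tree-child network of arbitrary degrees. It takes time $O(|N|+|N'|+|X|d_\Sigma^2)$, where $X$ is the leaf set and $d_\Sigma$ is the number of reticulation edges. They obtain linear time when the tree is binary.

We show that linear time suffices for every tree-child network $N$ and every network $N'$ (Theorem~\ref{thm:tc}). The algorithm also explains what tree-child sequences can detect. The conjectured characterization is true if $N$ has no parallel edges, and false without this assumption (Theorem~\ref{thm:tcs}). Of the other two conjectures, one is true and one is false (Theorem~\ref{thm:cpn}).

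We then turn to the question about other classes. For reticulation-visible networks the answer is positive (Theorem~\ref{thm:rv}). In particular, two binary networks can be compared in linear time if the larger one is reticulation-visible. In general the answer is negative (Theorem~\ref{thm:hard}). Table~\ref{tab:results} compares these results with earlier ones.

Several of our tools come from earlier work. The decomposition of a tree-child network into paths indexed by ordered leaves is due to \citet{zhang}, and it also underlies the algorithms of \citet{uz}. Treating the tree components of a reticulation-visible network from the bottom up is due to \citet{gdz}. Recording only the lowest positions at which a subtree fits is an idea of \citet{weller}, and \citet{bmw} used {\sc 2-Sat} to choose between two such positions.

\begin{table}[h]
\caption{The complexity of deciding whether $N$ contains $N'$, for networks on the same leaf set. TC stands for tree-child and RV for reticulation-visible. Earlier results are in the upper part.}
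\label{tab:results}
\def\arraystretch{1.25}
\centering\small
\begin{tabular}{|l||l|l|l|}
\hline
\textbf{Result} & $N$ & $N'$ & \textbf{Complexity}\\ \hline\hline
Janssen--Murakami & semi-binary TC & semi-binary TC & linear\\
Ugurlu--Zhang & TC & tree & polynomial\\
Gunawan; Weller & binary RV & binary tree & linear\\
Bentert et al. & binary RV & tree & cubic\\
Bentert et al. & RV, indegree $\le3$ & tree & NP-complete\\ \hline\hline
Theorem~\ref{thm:tc} & TC & arbitrary & linear\\
Theorem~\ref{thm:rv}(i) & RV, bounded indegree & bounded outdegree & linear\\
Theorem~\ref{thm:rv}(ii) & RV & bounded outdegree & polynomial\\
Theorem~\ref{thm:rv}(iii) & RV, indegree $\le2$ & arbitrary & polynomial\\
Theorem~\ref{thm:hard} & binary, two leaves & binary & NP-complete\\ \hline
\end{tabular}
\end{table}

\paragraph{Structure of the paper}
In Section~\ref{sec:prelim}, we give the definitions and describe containment by means of models. Section~\ref{sec:tc} presents the algorithm for tree-child networks. In Section~\ref{sec:cps}, we relate it to cherry-picking and settle the three conjectures. Section~\ref{sec:rv} treats reticulation-visible networks, and Section~\ref{sec:hard} gives the hardness result. We close with open problems in Section~\ref{sec:disc}.

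\section{Preliminaries}\label{sec:prelim}
We use the conventions of \citet{jm}. In particular, parallel edges are allowed.

\begin{definition}
A \emph{network} on $X$ is a directed acyclic multigraph with four kinds of nodes: one \emph{root}, of indegree 0 and outdegree 1; \emph{leaves}, of indegree 1 and outdegree 0, which are identified with the elements of $X$; \emph{tree nodes}, of indegree 1 and outdegree at least 2; and \emph{reticulations}, of indegree at least 2 and outdegree 1. It is \emph{binary} if no indegree or outdegree exceeds 2.
\end{definition}

We write $|N|$ for the number of edges of $N$. Edges entering reticulations are \emph{reticulation edges}. A node $u$ is \emph{above} $v$, and $v$ is \emph{below} $u$, if there is a possibly trivial directed path from $u$ to $v$. The node $u$ \emph{dominates} $v$ if it lies on every path from the root to $v$, and it is \emph{visible} if it dominates a leaf.

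A network is \emph{reticulation-visible} if all its reticulations are visible. It is \emph{tree-child} if every non-leaf node has a child that is not a reticulation. By repeatedly moving to such a child, we see that all nodes of a tree-child network are visible.

\begin{definition}
Let $N$ and $N'$ be networks on $X$. Then $N'$ is a \emph{subnetwork} of $N$ if $N$ has a subgraph that is a subdivision of $N'$, with the same root and leaves. We say that $N$ \emph{contains} $N'$ if $N'$ can be obtained from a subnetwork of $N$ by contracting edges.
\end{definition}

A contraction merges connected sets of nodes into single nodes. Edges inside a set disappear, and all other edges are kept.
\medskip

\fbox{\parbox{0.8\linewidth}{
{\sc Network Containment}\\
{\bf Instance:} Networks $N$ and $N'$ on a common leaf set $X$.\\
{\bf Question:} Is $N'$ contained in $N$?}}

\subsection{Models}
It is convenient to record containment in the way that one records a graph minor.

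\begin{definition}
A \emph{model} of $N'$ in $N$ consists of pairwise disjoint out-trees $B_v$ in $N$, one for each node $v$ of $N'$, and pairwise distinct edges $f(e)$ of $N$, one for each edge $e$ of $N'$. Writing $t_v$ for the top node of $B_v$, we require that
\begin{itemize}
\item $t_v$ is the root of $N$ if $v$ is the root of $N'$, and $B_x=\{x\}$ for each leaf $x$;
\item for each edge $e=vw$, the edge $f(e)$ leads from a node of $B_v$ to $t_w$.
\end{itemize}
\end{definition}

If $w$ is a reticulation, then so is $t_w$. We may \emph{prune} a model, by removing from each $B_v$ with $v\notin X$ the nodes that do not lead within $B_v$ to the tail of an edge $f(e)$.

\begin{observation}\label{obs:lift}
Given a model, a path $v_0\cdots v_m$ of $N'$ and a node $u\in B_{v_m}$, there is a path from $t_{v_0}$ to $u$ that runs through $B_{v_0},\dots,B_{v_m}$ in this order. We call it the \emph{lift}. Consequently, a node that dominates a node of $B_w$ lies in $B_v$ for some $v$ that dominates $w$. In particular, every visible node lies in some $B_v$.
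\end{observation}

\begin{lemma}\label{lem:model}
Suppose that $N$ is reticulation-visible or that $N'$ is binary. Then $N$ contains $N'$ if and only if $N'$ has a model in $N$. For binary $N'$, this is equivalent to $N'$ being a subnetwork of $N$.
\end{lemma}
\begin{proof}
Take the union of the trees and edges of a pruned model, and suppress all nodes of indegree and outdegree one. This gives a subnetwork of $N$. If $v$ is a tree node, then the surviving nodes of $B_v$ form a non-empty connected set. Otherwise only $t_v$ survives. Contracting these sets gives $N'$. If $N'$ is binary, then each set is a single node.

Conversely, let $H$ be a subdivision in $N$ of a subnetwork that contracts to $N'$. Put each subdividing node in the same set as the tail of its edge. This partitions $H$ into sets $A_v$, such that the edges between different sets correspond to the edges of $N'$. If $v$ is a tree node or the root, then $A_v$ has a spanning out-tree $B_v$, starting at the head of the entering edge or at the root. If $v$ is a leaf, let $B_v=\{v\}$, and extend the edge entering $A_v$ to a path ending in $v$.

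If $v$ is a reticulation, then exactly one edge leaves $A_v$, and $A_v$ has a spanning in-tree directed towards its tail. Follow the edges entering $A_v$ along this in-tree. We claim that the resulting paths all merge at one node. This is clear if there are only two of them, so let $N$ be reticulation-visible. Suppose that paths merge at $s$ and again at a node $s'$ further down. Some entering edge $g$ reaches $s'$ without passing $s$. As $N'$ is acyclic, the tail of $g$ can be reached from the root outside $A_v$. Every path of $H$ that passes through $s$ to a leaf can therefore be rerouted through $g$ so as to avoid $s$. This contradicts the visibility of $s$. Let $t_v$ be the unique merging node, and let $B_v$ be the path from $t_v$ to the tail of the leaving edge.

For leaves and reticulations $v$, we now have internally disjoint paths to $t_v$ from the trees of the parents of $v$. Adding the internal nodes of these paths to the trees of the parents gives a model.
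\end{proof}

\section{Containment in tree-child networks}\label{sec:tc}
In this section, $N$ is a tree-child network on $X$, and $N'$ is any network on $X$. We cut both networks into corresponding paths, and match these paths greedily.

\subsection{Lineages}
For each non-leaf node of $N$, choose an outgoing edge whose head is not a reticulation. The chosen edges form disjoint paths $P_x$, one ending in each leaf $x$. Let $h_x$ be the first node of $P_x$. Order $X$ according to a topological order of the nodes $h_x$, starting with the root. Every edge that was not chosen leads from a tree node on some $P_y$ to a node $h_x$ with $x>y$.

For a node $v$ of either network, let $\lambda(v)$ be the smallest leaf below $v$. In $N$ we have $\lambda(u)=y$ for all $u\in P_y$. The \emph{label} of an edge $vw$ is $\lambda(w)$. The edge is a \emph{main edge} if $\lambda(v)=\lambda(w)$, and a \emph{side edge} otherwise. Thus the main edges of $N$ are the chosen ones.

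\begin{definition}
The network $N'$ is \emph{aligned} if every non-leaf node has exactly one outgoing main edge, and no main edge enters a reticulation.
\end{definition}

If $N'$ is aligned, then its nodes $v$ with $\lambda(v)=x$ form a path $P'_x$ ending in $x$. The side edges with label $x$ are the edges that enter the first node $h'_x$ of this path.

\begin{lemma}\label{lem:aligned}
If $N'$ has a model in $N$, then $N'$ is aligned, and $t_v\in P_{\lambda(v)}$ for every node $v$ of $N'$.
\end{lemma}
\begin{proof}
Let $t_v\in P_y$. Then $t_v$ dominates $y$, so $v$ dominates $y$ by Observation~\ref{obs:lift}. Every leaf below $v$ is below $t_v$, and hence $\lambda(v)=y$.

Let $e=vw$ be a main edge. Then $t_w$ lies on $P_y$ strictly below $t_v$. So $t_w$ has indegree one, and $w$ is not a reticulation. The tree $B_v$ contains the part of $P_y$ from $t_v$ to the tail of $f(e)$, but not the next node $t_w$. This determines $f(e)$, so $e$ is unique. Finally, every non-leaf node has a main edge by the definition of $\lambda$.
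\end{proof}

\subsection{The algorithm}
For aligned $N'$, let $Q_y$ list the nodes of $P'_y$ from $y$ upwards, followed by the parent of $h'_y$ if $h'_y$ has indegree one. This extra entry accounts for contractions: the top part of $P_y$ may be merged into the node from which $P'_y$ hangs. Algorithm~\ref{alg:tc} scans $P_y$ upwards while a pointer moves along $Q_y$. We call the iteration for $y$ \emph{round $y$}.

\begin{algorithm}[h]
\KwData{A tree-child network $N$ and a network $N'$ on $X$}
\KwResult{Yes if $N$ contains $N'$, and No otherwise}
\lIf{$N'$ is not aligned}{\Return No}
\For{$y\in X$ in decreasing order}{
 Set $p=y$\;
 \For{$u\in P_y$ from $y$ up to $h_y$}{
  Set $\pi(u)=p$\;
  \For{each side edge $g$ leaving $u$}{
   If $p$ has an unmarked side edge with the label of $g$, mark one such edge $e$ and set $g_e=g$\;
  }
  If $p$ has no unmarked side edge and is not last in $Q_y$, move $p$ to the next entry of $Q_y$\;
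 }
}
\Return Yes if all side edges of $N'$ are marked, and No otherwise\;
\caption{{\sc ScanLineages}$(N,N')$}\label{alg:tc}
\end{algorithm}

An edge with label $x$ can be marked only in a round $z<x$. The pointer visits a tree node $v\in P'_y$ only in round $y$ and in rounds $z>y$ for which $z$ is the label of a side edge of $v$. This gives the following.

\begin{observation}\label{obs:least}
No side edge of a tree node $v\in P'_y$ is marked after round $y$, and those with the smallest label can be marked only in round $y$.
\end{observation}

\begin{lemma}\label{lem:tcsound}
If Algorithm~\ref{alg:tc} returns Yes, then $N'$ has a model in $N$.
\end{lemma}
\begin{proof}
We first show that every $v\in P'_y$ equals $\pi(u)$ for some $u\in P_y$. This is clear for $v=y$, and it follows from Observation~\ref{obs:least} for tree nodes. If $v$ is the root, then $h_y$ is the root. If $v$ is a reticulation, then its incoming edges were marked by distinct edges with label $y$, so $h_y$ is a reticulation. In both cases $h_y$ has no side edges. The pointer has therefore passed all other nodes of $P'_y$ before $h_y$ is scanned, and $\pi(h_y)=v$.

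So $\pi$ cuts $P_y$ into consecutive non-empty intervals, one for each node of $P'_y$, followed by a possibly empty interval $I_y$ that is mapped to the parent of $h'_y$. Let $t_v$ be the top of the interval of $v$ on $P_{\lambda(v)}$. The set $\pi^{-1}(v)$ consists of this interval and the intervals $I_x$, where $x$ is the label of a side edge $e$ from $v$ to a node of indegree one. If $I_x$ is non-empty, then $g_e$ enters its top from a node of $\pi^{-1}(v)$ on a path $P_z$ with $z<x$. By induction on $x$, these edges join the intervals into an out-tree $B_v$ with top $t_v$.

Let $e=vw$ have label $x$. If $e$ is a main edge or $I_x$ is non-empty, let $f(e)$ be the main edge entering $t_w$. Otherwise $t_w=h_x$, and we let $f(e)=g_e$. These edges are distinct, since each side edge of $N$ marks at most one edge. Hence we have a model.
\end{proof}

\begin{lemma}\label{lem:tccomplete}
If $N'$ has a model in $N$, then Algorithm~\ref{alg:tc} returns Yes.
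\end{lemma}
\begin{proof}
By Lemma~\ref{lem:aligned}, $N'$ is aligned. Every node $u$ of $N$ is visible, so it lies in a tree $B_{\mu(u)}$. The lift of a path from the root to $y$ ends with $P_y$. Together with Lemma~\ref{lem:aligned}, this shows that, as $u$ moves up $P_y$, the node $\mu(u)$ runs through an initial part of $Q_y$ without skipping an entry. We prove two claims for $u\in P_y$, by induction along the scan.
\begin{enumerate}[(a)]
\item The node $\pi(u)$ is not earlier in $Q_y$ than $\mu(u)$.
\item If $u=t_v$, then all side edges of $v$ are marked once $u$ has been scanned.
\end{enumerate}
Both claims are clear for $u=y$. Otherwise, let $u^-$ be the child of $u$ on $P_y$. If $\mu(u)=\mu(u^-)$, then (a) is inherited. If not, then $u^-=t_w$, where $w$ is the entry just before $\mu(u)$. By induction, the pointer was at $w$ or beyond when $u^-$ was scanned, and it could not stay at $w$ afterwards. This proves (a).

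For (b), we may assume that $\pi(u)=v$, since the pointer passes a node only when its side edges are marked. We claim that all nodes of $B_v$ have been scanned with the pointer at $v$. On $P_y$ this follows from (a), since the pointer never moves back. If $B_v$ meets another path $P_z$, then $z>y$ and $v$ is the last entry of $Q_z$, so (a) applies again.

Now let $e=vw$ be a side edge with label $x$. Its lift from $t_v$ to $t_w$ enters $P_x$ by a side edge with label $x$ and tail in $B_v$. Different edges $e$ give different side edges: if two have the same label, then $w$ is a reticulation, $t_w=h_x$, and the side edges are their images under $f$. So for every label, at least as many side edges have been scanned with the pointer at $v$ as $v$ has. This proves (b), and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:tc}
Given a tree-child network $N$ and any network $N'$ on the same leaf set, it can be decided in $O(|N|+|N'|)$ time whether $N$ contains $N'$.
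\end{theorem}
\begin{proof}
Algorithm~\ref{alg:tc} is correct by Lemmas~\ref{lem:model}, \ref{lem:tcsound} and~\ref{lem:tccomplete}. The paths, the order and the values of $\lambda$ are found by linear-time traversals. It remains to mark edges in constant amortized time.

When the pointer is at a node $v\notin P'_y$ in round $y$, it cannot move any further. We then postpone the marking, and only append the scanned labels to a list kept at $v$. When the pointer reaches $v$ in round $\lambda(v)$, we count the side edges of $v$ by label in an array indexed by $X$, and we process the list. From then on, each scanned edge costs one array access and one update of the number of unmarked edges of $v$. The entries used are reset afterwards. Each node of $N'$ is loaded at most once, and each edge of $N$ is processed at most twice. If a tree node is never loaded, then the answer is No by Observation~\ref{obs:least}.
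\end{proof}

\section{Reduction and containment}\label{sec:cps}
We recall the notions needed for the conjectures. A pair $(x,y)$ of distinct leaves is \emph{reducible} if the parent $p$ of $y$ is a tree node with an edge to $x$, or to a reticulation whose child is $x$. \emph{Reducing} the pair deletes one such edge, deletes $x$ in the first case, and suppresses nodes of indegree and outdegree one. We say that the pair \emph{acts at} $p$. A pair that is not reducible is \emph{idle} and changes nothing. The resulting network is denoted by $N(x,y)$.

A sequence of pairs \emph{reduces} $N$ if applying its pairs in order leaves a single edge. It is a \emph{cherry-picking sequence (CPS) of $N$} if, in addition, none of its pairs is idle. Networks that have a CPS are \emph{cherry-picking networks}. A CPS of $N$ is a \emph{tree-child sequence (TCS) of $N$} if no first coordinate occurs later as a second coordinate.

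\subsection{Tree-child sequences}
Conjecture~3 of \citet{jm} states that, for tree-child networks of arbitrary degrees on the same leaf set, $N$ contains $N'$ if and only if all TCSs of $N$ reduce $N'$. They proved versions of part~(i) below, and we include a proof in terms of models.

\begin{theorem}\label{thm:tcs}
Let $N$ and $N'$ be tree-child networks on $X$.
\begin{enumerate}[(i)]
\item If $N$ contains $N'$, then every TCS of $N$ reduces $N'$.
\item If $N$ has no parallel edges and every TCS of $N$ reduces $N'$, then $N$ contains $N'$.
\item Statement (ii) is false if $N$ may have parallel edges.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The definition of a model makes sense when the smaller network has fewer leaves. We claim that if $M'$ has a model in $M$ and $y$ is a leaf of $M'$, then $M'(x,y)$ has a model in $M(x,y)$.

Take a pruned model, and let $q$ be the parent of $y$ in $M'$. The parent of $y$ in $M$ lies in $B_q$. Suppose that reducing $M$ deletes an edge $g$ that the model uses. Since $g$ leads only to $x$, it is on the lift of an edge from $q$ to $x$, or from $q$ to a reticulation whose child is $x$. So $(x,y)$ is reducible in $M'$, and we may let it delete that edge. Thus, in all cases, what remains of $M'$ has a model that avoids the edge deleted from $M$. When a node of $M'$ is suppressed, we merge its tree into that of its parent. Suppressing nodes of $M$ then preserves the model, which proves the claim.

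In a TCS, a second coordinate has not been deleted before. So the claim applies to each pair in turn. In the end, what remains of $N'$ has a model in a single edge, and hence is a single edge.

(ii) Go through the tree nodes $u$ of $N$ in the order of Algorithm~\ref{alg:tc}. For $u\in P_y$, list the pairs $(x,y)$, where $x$ runs over the labels of the side edges of $u$. These labels are distinct, as there are no parallel edges. If $N'$ is aligned and some side edge of $u$ marks an edge, then put its pair last among the pairs of $u$. Call the resulting sequence $S$.

When the pairs of $u$ are reached, all tree nodes strictly below $u$ have been suppressed. So these pairs delete the side edges of $u$, and $S$ is a CPS of $N$. The second coordinates are non-increasing, and $x>y$ in each pair, so $S$ is a TCS. By assumption, $S$ reduces $N'$.

We first show that $N'$ is aligned. As $x>y$, a pair $(x,y)$ can delete only a side edge, and it changes no value of $\lambda$. A tree node $v$ of $N'$ is suppressed when some pair $(x,y)$ deletes one of its last two outgoing edges, the other of which ends in $y$. Hence $v$ had exactly one main edge, with label $y$. If the head of that edge had been a reticulation, it would have been suppressed by an earlier pair with first coordinate $y$. This is impossible in a TCS. The edge leaving a reticulation or the root does not enter a reticulation, since $N'$ is tree-child.

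Next, we compare $S$ with the algorithm. Suppose that each finished round $x$ has marked all side edges leaving $P'_x$. We show by induction that the pairs applied so far have deleted exactly the marked edges of $N'$. Indeed, when a tree node $u\in P_y$ is about to be scanned, the pointer $p$ is at the current parent of $y$. A pair $(x,y)$ with $x>y$ is then reducible exactly if $p$ has an unmarked side edge with label $x$. By our choice of the last pair of $u$, the node $p$ is not suppressed before that pair. So the pairs of $u$ delete exactly the edges that $u$ marks.

If round $y$ were the first to leave an unmarked side edge at a node $v\in P'_y$, then $v$ would survive. This is because all later pairs have a second coordinate smaller than $y$, which is not below $v$. So the algorithm returns Yes, and $N$ contains $N'$.

(iii) Let $N$ have one tree node, with an edge to the leaf $a$ and two parallel edges to a reticulation whose child is $b$. Its only TCS is $(b,a),(b,a)$. Let $N'$ have a root edge entering $u$, and the edges $uv,ur,vr,va,rb$. The sequence reduces $N'$, but $N'$ has more nodes than $N$.
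\end{proof}

\subsection{Two classes of cherry-picking networks}
\citet{jm} build networks by undoing the pairs of a sequence in reverse order. In their class $(1b,2c)$, every new edge between two tree nodes is contracted. In their class $(1b,2d)$, so is every new edge between two reticulations. Their Conjecture~1 states that there are $N,N'$ in $(1b,2c)$ such that $N$ contains $N'$ but no CPS of $N$ reduces $N'$. Their Conjecture~2 states that there are no such networks in $(1b,2d)$. One example proves the first and refutes the second.

\begin{theorem}\label{thm:cpn}
There are networks $N$ and $N'$ on five leaves, both belonging to $(1b,2c)$ and to $(1b,2d)$, such that $N'$ is a subnetwork of $N$ and no CPS of $N$ reduces $N'$.
\end{theorem}
\begin{proof}
Let the root of $N$ have the child $a$. The node $a$ has an edge to the leaf $z$, and two parallel edges to each of the reticulations $c_0,c_1,c_2$. The other edges are $c_0q$ and, for $i=1,2$,
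\[c_ip_i,\quad p_is_i,\quad qs_i,\quad s_iw_i,\quad w_iy_i,\quad w_ir_i,\quad p_ir_i,\quad r_ix_i .\]
Obtain $N'$ by deleting $p_ir_i$ and one edge $ac_i$ for $i=1,2$, and suppressing nodes. So in $N'$, the reticulation $s_i$ has parents $a$ and $q$, and $w_i$ has children $x_i$ and $y_i$. The following are CPSs of $N$ and $N'$, respectively:
\begin{gather*}
(x_1,y_1),(x_2,y_2),(y_1,x_1),(y_2,y_1),(x_2,y_2),(x_1,z),(x_1,z),(y_1,z),(y_1,z),(y_2,z),(y_2,z);\\
(x_1,y_1),(x_2,y_2),(y_1,z),(y_2,y_1),(y_2,z),(y_1,z),(y_1,z).
\end{gather*}
In both networks, all reticulations have indegree two, and no edge joins two tree nodes or two reticulations. Reductions preserve these properties, so each of the two constructions undoes every reduction exactly. Hence both networks lie in both classes.

A pair that is not idle lowers the sum of $\mathrm{outdegree}-1$ over all tree nodes by one. So every CPS $S$ of $N$ has 11 pairs, and at least 7 of them must act on $N'$ if $S$ is to reduce $N'$. We find five pairs that are idle on $N'$.

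The first pair of $S$ that involves $x_i$ or $y_i$ is $(x_i,y_i)$. It deletes $x_i$ from $N'$, so all later pairs involving $x_i$ are idle on $N'$. These include the pair that acts at $p_i$ in $N$, which gives two idle pairs.

The pair that acts at $q$ in $N$ consists of $y_1$ and $y_2$. Before it, each $y_i$ has occurred only together with $x_i$. So both leaves still have reticulation parents in $N'$, and this is a third idle pair.

Before a pair can act at $q$, some $s_j$ must have been suppressed by the pair $(y_j,x_j)$. That pair makes $x_j$ the child of $c_j$. So $x_j$ occurs in at least two more pairs, which act at $a$ in $N$. These are the fourth and fifth idle pairs.
\end{proof}

\section{Containment in reticulation-visible networks}\label{sec:rv}
In this section, $N$ is reticulation-visible with maximum indegree $k$, and $N'$ is any network on $X$ with maximum outdegree $d$. We decide greedily, for one reticulation of $N$ at a time, which tree $B_v$ should contain it. The rest of the model is left open until the end.

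\subsection{Pins and ports}
Deleting the reticulation edges of a network leaves out-trees, called \emph{components}. We write $C_s$ for the component of $N$ with top $s$, where $s$ is a reticulation or the root. Order these tops, and with them the components, so that each is \emph{earlier} than all tops strictly above it.

An edge \emph{lies in} $C_s$ if its tail does. An edge $g$ is \emph{over} an edge $g'$ if the path from the top of the component of $g'$ to the tail of $g'$ uses $g$. Two edges are \emph{independent} if they are distinct and neither is over the other.

\begin{observation}\label{obs:over}
If an out-tree contains the tails of $g$ and $g'$ but not the head of $g$, then $g$ is not over $g'$. If $g$ is over $g'$, then every edge independent of $g$ is independent of $g'$.
\end{observation}

The next lemma goes back to \citet{gdz}.

\begin{lemma}\label{lem:anchor}
For each component $C_s$, there is a leaf or reticulation $\alpha_s$ whose incoming edges all lie in $C_s$.
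\end{lemma}
\begin{proof}
If $s$ dominates a node of another component, then it dominates the top of that component. As $s$ dominates a leaf, either $C_s$ contains a leaf or $s$ dominates a reticulation other than itself. In the second case, take a highest such reticulation. Its parents are dominated by $s$, so they lie in $C_s$.
\end{proof}

Fix such a node $\alpha_s$ for each $s$, and note that $s$ dominates it. Our algorithm has one round for each top $s$. At the start of round $s$, every earlier reticulation has been \emph{pinned} to a tree node or reticulation of $N'$. A model \emph{respects} the pins if each reticulation pinned to $v$ lies in $B_v$. Let $b_s=\alpha_s$ if $\alpha_s$ is a leaf, and otherwise let $b_s$ be the node to which $\alpha_s$ is pinned.

The following recursive definition depends on the current pins.

\begin{definition}
A \emph{placement} of a non-root node $v$ of $N'$ is an out-tree $B$ in $N$, together with distinct edges $f(e)$ for the edges $e$ leaving $v$, such that
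\begin{itemize}
\item $B=\{v\}$ if $v$ is a leaf, and the top of $B$ is a reticulation if $v$ is a reticulation;
\item the reticulations in $B$ are exactly those pinned to $v$;
\item for $e=vw$, the edge $f(e)$ is a port for $w$, with its tail in $B$ and its head outside $B$.
\end{itemize}
A \emph{port} for $v$ is an edge that enters the top of a placement of $v$. It is \emph{lowest} if it is not over another port for $v$.
\end{definition}

Let $\tau_v$ be the last reticulation pinned to $v$, if there is one. If the top of a placement of $v$ is a reticulation, then it is $\tau_v$. Placements of different nodes are not required to be disjoint. The next lemma shows that this comes for free.

\begin{lemma}\label{lem:glue}
Suppose that trees $B_v$ and edges $f(e)$ satisfy the definition of a model, except possibly for disjointness and distinctness. Suppose that no reticulation lies in two of the trees. Suppose also that, for each $v$, the images of the edges leaving $v$ are distinct and have their heads outside $B_v$. Then the trees and edges form a model.
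\end{lemma}
\begin{proof}
Suppose that $u$ is a highest node lying in two trees, say $B_v$ and $B_w$. It is neither a reticulation nor the root, so it has a unique incoming edge $g$. This edge belongs to $B_v$ or is the image of an edge entering $v$, and likewise for $w$. The tail of $g$ therefore lies in some tree $B_p$, which is unique by the choice of $u$. So each of $v,w$ is $p$ or a child of $p$. If both are children, then two edges leaving $p$ have the image $g$. If one is $p$, then the image of an edge leaving $p$ has its head in $B_p$. Both are excluded. Hence the trees are disjoint, and so the edges are distinct.
\end{proof}

\begin{lemma}\label{lem:ports}
Consider round $s$, and let $c$ be a non-root node of $N'$ above $b_s$.
\begin{enumerate}[(a)]
\item No port for $c$ lies in a component earlier than $C_s$.
\item Pinning $s$ to $c$ changes no ports in components earlier than $C_s$, and no ports for nodes strictly below $c$.
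\item Every node of $N'$ has at most $k$ lowest ports.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start with a port for $c$, and follow placements along a path from $c$ to $b_s$. This gives a path in $N$ that ends in $\alpha_s$. Its last edge lies in $C_s$, so its first edge does not lie in an earlier component.

(b) The ports for a node depend only on the pins to nodes below it, which gives the second statement. The argument for (a) also applies after the pin, so $c$ has no ports in earlier components before or after it. For any other node, a port in an earlier component is witnessed by a placement that uses only ports in earlier components. The first statement now follows by induction from the leaves of $N'$ upwards.

(c) A leaf has one port. If $v$ has pins, then every port for $v$ is equal to or over an edge entering $\tau_v$, because a placement contains no later reticulation. If $v$ has no pins and is not a leaf, then a placement lies in one component. So every port for $v$ is over a lowest port for a fixed child of $v$. In both cases, two lowest ports for $v$ cannot be equal to or over the same edge. The bound follows by induction.
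\end{proof}

\subsection{The algorithm}
Call a non-root node $c$ of $N'$ \emph{inner} if all its parents are in one component of $N'$. In that case, let $z(c)$ be their lowest common ancestor in this component. Let $F(c)$ be the set of edges leaving $z(c)$ whose heads are above $c$. If $c$ is not a reticulation, then $z(c)$ is its parent and $F(c)$ consists of its incoming edge.

We say that $c$ \emph{passes} in round $s$ if it is inner, and we can assign to each edge of $F(c)$ a port for its head, so that these ports lie in $C_s$ and are pairwise independent. If $b_s$ is a leaf then it passes, so Algorithm~\ref{alg:rv} never pins a reticulation to a leaf.

\begin{algorithm}[h]
\KwData{A reticulation-visible network $N$ and a network $N'$ on $X$}
\KwResult{Yes if $N$ contains $N'$, and No otherwise}
\For{each top $s$ of a component of $N$, from first to last}{
 Set $c=b_s$\;
 \lWhile{$c$ passes}{set $c=z(c)$}
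 \lIf{$c$ is the root of $N'$}{\Return Yes}
 \lIf{$s$ is the root of $N$}{\Return No}
 Pin $s$ to $c$\;
}
\caption{{\sc PinReticulations}$(N,N')$}\label{alg:rv}
\end{algorithm}

The next two lemmas compare one step of the loop with a model. In both, we are in round $s$, and $c$ is a node above $b_s$.

\begin{lemma}\label{lem:forced}
Suppose that a model respects the pins, and that $s\in B_q$ for a node $q\ne c$ that dominates $c$. Then $c$ passes, and $q$ dominates $z(c)$.
\end{lemma}
\begin{proof}
Take any path from $q$ to $c$, continue it to $b_s$, and lift it to a path ending in $\alpha_s$. As $s$ dominates $\alpha_s$, the lift meets $s$ while it is in $B_q$. Its last edge lies in $C_s$, so all its edges after $s$ lie in $C_s$. Hence $f(e)$ lies in $C_s$ for every edge $e$ of the path from $q$ to $c$, and no internal node of that path is a reticulation. Since $q$ dominates $c$, it follows that $q$ is an ancestor of all parents of $c$ within one component. So $c$ is inner, and $q$ dominates $z(c)$.

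In particular, $f(e)$ lies in $C_s$ for all $e\in F(c)$. All reticulations strictly below $s$ are pinned, and the model respects the pins. By induction from the leaves, the trees of the model below these edges are therefore placements. So the edges $f(e)$ with $e\in F(c)$ are ports. They are independent by Observation~\ref{obs:over}.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that a model respects the pins, that $s\in B_c$, and that $c$ passes. Then some model respects the pins and has $s\in B_{z(c)}$.
\end{lemma}
\begin{proof}
Reticulations are visible, so we may assume that the model is pruned. Write $z=z(c)$, and let $W$ be the set of nodes below the heads of the edges in $F(c)$. Start from the ports that witness that $c$ passes, and work downwards. For each $w\in W$, choose a placement that witnesses the port already assigned to an edge entering $w$. If $w$ is a reticulation, then all such ports enter $\tau_w$. All chosen placements are strictly below $s$. We will replace the old trees of the nodes in $W$ by these placements.

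First consider an edge that enters a node $w\in W$, is not in $F(c)$, and has its tail outside $W$. Then $w$ is a reticulation and $w\ne c$. We claim that $t_w=\tau_w$ in the old model, so that this edge can keep its image. Suppose not. Then $t_w$ is a reticulation later than $\tau_w$. So it is not pinned, and hence is not strictly below $s$. Let $\ell$ be a leaf dominated by $t_w$. A lifted path to $\ell$ traverses the whole path $B_w$, so $\tau_w$ is above $\ell$. Every path from the root to $s$ can be continued through $\tau_w$ to $\ell$, and therefore contains $t_w$. By Observation~\ref{obs:lift}, $w$ dominates $c$. As $w\neq c$, the tree $B_c$ is then below $\tau_w$. This is impossible, since $\tau_w$ is strictly below $s\in B_c$.

Next, we enlarge $B_z$. Add the lift of a path from $z$ to $c$, up to the node $s$. Then add the paths in $C_s$ from $s$ to the tails of the ports for $F(c)$, and make these ports the images of $F(c)$. The first added path runs through old trees of nodes in $W$. By Observation~\ref{obs:lift}, a node of $C_s$ can lie only in the old tree of a node dominated by $c$, which is also in $W$. So we obtain an out-tree, and the added nodes avoid the old trees of all nodes outside $W$.

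We check the conditions of Lemma~\ref{lem:glue}. The new trees for $W$ contain exactly their pinned reticulations. The reticulations added to $B_z$ are above $s$, so they are not pinned. Hence the pins are respected, and no reticulation lies in two trees. The second condition needs checking only at $z$. The new images of edges leaving $z$ are distinct and lie in $C_s$, while the kept images do not lie in $C_s$. The head of each of these images is a reticulation pinned to a child of $z$, or the unchanged top for a child outside $W$, or a node of $C_s$ that the added paths avoid by independence. None of these is in the new $B_z$. So we have a model.
\end{proof}

\begin{lemma}\label{lem:rvcorrect}
Algorithm~\ref{alg:rv} returns Yes if and only if $N$ contains $N'$.
\end{lemma}
\begin{proof}
Suppose that it returns Yes in round $s$. Then the child of the root of $N'$ has a port in $C_s$. Working downwards, choose placements for all non-root nodes, as in the previous proof. For the root of $N'$, take a path from the root of $N$ to the tail of this port. That path contains no pinned reticulation. By Lemmas~\ref{lem:glue} and~\ref{lem:model}, $N$ contains $N'$.

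Conversely, suppose that $N$ contains $N'$. We show by induction that some model respects the pins at the start of each round $s$. Within the round, we maintain such a model in which $s\in B_q$ for a node $q$ dominating $c$. Initially this holds by Observation~\ref{obs:lift}, because $s$ dominates $\alpha_s\in B_{b_s}$. Each step of the loop preserves it, by Lemma~\ref{lem:forced} if $q\ne c$ and by Lemma~\ref{lem:exchange} if $q=c$. When the loop stops, Lemma~\ref{lem:forced} gives $q=c$. So the model respects the new pin. If $s$ is the root of $N$, then $c$ is the root of $N'$, and the algorithm returns Yes.
\end{proof}

\subsection{Computational aspects}
It remains to find the ports. Let $v$ be a tree node or reticulation of $N'$. The \emph{items} of $v$ are its outgoing edges and the reticulations pinned to it. The \emph{slots} of an edge $vw$ are the lowest ports for $w$, and the slots of a pinned reticulation are its incoming edges. By Lemma~\ref{lem:ports}(c), each item has at most $k$ slots.

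\begin{lemma}\label{lem:slots}
Let $u=\tau_v$, or let $v$ be a tree node and $u$ a node of $N$ that is not a reticulation. Then $u$ is the top of a placement of $v$ if and only if the items of $v$ other than $u$ can be given pairwise independent slots with the following property. Each slot lies in the component of a reticulation pinned to $v$, or has its tail below $u$ in the component of $u$.
\end{lemma}
\begin{proof}
Given a placement, take its ports and its edges entering reticulations. These are independent by Observation~\ref{obs:over}, and an edge entering a reticulation is over no edge. By the same observation, we may replace each port by a lowest one.

Conversely, join the tail of each slot to $u$ or to the pinned top of its component, by the path in that component. Add the slots of the pinned reticulations. Going upwards from any node of the resulting graph, we end in $u$, because $N$ is acyclic. So we have an out-tree with top $u$ and the required reticulations. The head of a port is outside this tree, since it is either a reticulation pinned to a child of $v$, or is avoided by independence.
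\end{proof}

\begin{theorem}\label{thm:rv}
Let $N$ be a reticulation-visible network with maximum indegree $k$, and let $N'$ be any network on the same leaf set with maximum outdegree $d$. Whether $N$ contains $N'$ can be decided
\begin{enumerate}[(i)]
\item in $O(|N|+|N'|)$ time if $k$ and $d$ are bounded by constants;
\item in polynomial time if $d$ is bounded by a constant;
\item in polynomial time if $k\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We implement Algorithm~\ref{alg:rv}, which is correct by Lemma~\ref{lem:rvcorrect}. By Observation~\ref{obs:over}, only lowest ports are needed to decide whether a node passes.

Suppose that $k\le2$. Every item has at most two slots, and the conditions of Lemma~\ref{lem:slots} concern single slots and pairs of slots. So they form an instance of {\sc 2-Sat}. In each round, we compute all ports from the leaves of $N'$ upwards, by solving one instance for each pair $(v,u)$. Whether a node passes is also an instance of {\sc 2-Sat}. This proves (iii).

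Now fix $d$. If $N'$ has a node of indegree greater than $k$, then there is no model, so assume otherwise. After linear preprocessing, lowest common ancestors in components, and hence independence, can be found in constant time \citep{bender}. In round $s$ we compute only the lowest ports that lie in $C_s$. When $s$ is pinned to $v$, we store at $v$ those that are ports for its children. They remain valid by Lemma~\ref{lem:ports}(b).

\emph{Few items matter.} Call a reticulation pinned to $v$ \emph{covered} if it equals $\alpha_r$ for another reticulation $r$ pinned to $v$. The map $r\mapsto\alpha_r$ is injective. So the number of uncovered reticulations of $v$ equals the number of $r$ pinned to $v$ with $b_r\ne v$. For each such $r$, the last step of the loop in round $r$ gives an edge $vw$ such that $w$ is above $b_r$ and has a port in $C_r$. This port persists by Lemma~\ref{lem:ports}(b). By Lemma~\ref{lem:ports}(a), the same edge cannot arise for a later $r$. Hence $v$ has at most $d$ uncovered reticulations. We keep them in a list.

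\emph{Evaluating one node.} A port for $v$ in $C_s$ enters $\tau_v$ or a node of $C_s\setminus\{s\}$. We apply Lemma~\ref{lem:slots} to both cases, trying all choices of slots for the outgoing edges and the uncovered reticulations. There are at most $k^{2d}$ choices. A covered reticulation $\alpha_r$ has all its slots in $C_r$, and no other covered reticulation has a slot there. So we need to examine it only if $C_r$ contains one of the at most $2d$ chosen slots, and we can do so separately for each such component. In the second case, the lowest possible top for a choice is the lowest common ancestor of the tails of its slots in $C_s$, provided that this is not $s$. Thus, given the ports of its children, the lowest ports for $v$ in $C_s$ are found in $k^{O(1)}$ time. The same bound holds for computing $z(c)$ and $F(c)$, and for deciding whether $c$ passes.

\emph{Few nodes are evaluated.} Let $m_s$ be the number of edges that lie in $C_s$. Let $V_s$ be the smallest set of nodes of $N'$ that contains
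\begin{itemize}
\item the leaves in $C_s$, and all $v$ such that an edge entering $\tau_v$ lies in $C_s$;
\item every tree node without pins whose children are all in $V_s$.
\end{itemize}
As in the proof of Lemma~\ref{lem:ports}(c), only nodes of $V_s$ have ports in $C_s$. There are at most $m_s$ nodes of the first kind, and at most $km_s$ edges enter them. Each node of the second kind has one incoming edge and at least two edges into $V_s$. So there are at most $km_s$ of these. We build $V_s$ upwards, counting at each parent its edges into $V_s$. We then sort $V_s$ topologically and evaluate its nodes from the bottom up. Each step of the loop moves to a new parent of a node in $V_s$, so there are at most $k|V_s|$ steps.

Round $s$ therefore takes $k^{O(1)}m_s$ time, where the exponent depends only on $d$. Summing over $s$ proves (i) and (ii).
\end{proof}

If P $\ne$ NP, the degree conditions in (ii) and (iii) cannot both be dropped. Indeed, the problem is NP-complete for $k=3$ and unbounded $d$, even if $N$ is semi-binary and $N'$ is a tree \citep{bmw,bw}.

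\section{Stacks make containment hard}\label{sec:hard}
A network is tree-child if it has no \emph{stack}, that is, no edge between two reticulations, and every tree node has a child that is not a reticulation. Let $\mathcal S$ be the class of binary networks that satisfy only the second requirement. All tree nodes of such a network are visible. \citet[Theorem~2 of the first arXiv version]{weller} decides in $O(|N|^2)$ time whether a binary network $N$ contains a binary tree, provided that every tree node with a reticulation parent is visible. So {\sc Tree Containment} is tractable on $\mathcal S$.

\begin{theorem}\label{thm:hard}
{\sc Network Containment} is NP-complete for networks $N,N'\in\mathcal S$ with two leaves.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:model}, a model is a certificate, and $N$ contains $N'$ exactly if $N'$ is a subnetwork of $N$. A permutation $\beta$ is a \emph{pattern} of a permutation $\sigma$ if some subsequence of $\sigma$ has the same relative order as $\beta$. Deciding this is NP-complete \citep{bose}.

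For a permutation $\sigma$ of $\{1,\dots,n\}$ with $n\ge2$, let $N_\sigma$ consist of a path $\rho u_1\cdots u_ny$, a path $r_2\cdots r_nx$, and the edges $u_ir_{\max(\sigma(i),2)}$ for $1\le i\le n$. Then $N_\sigma\in\mathcal S$. Two permutations give isomorphic networks exactly if they are equal up to exchanging the values 1 and 2. A subnetwork on $\{x,y\}$ keeps the first path, and is determined by the edges that it keeps between the two paths. So the subnetworks with at least one reticulation are the networks $N_\gamma$, where $\gamma$ is a pattern of $\sigma$ of length at least two.

Given $\beta$ and $\sigma$, form $\beta^+$ and $\sigma^+$ by adding 2 to each entry and prepending $1,2$. If $\beta$ is a pattern of $\sigma$, then $N_{\beta^+}$ is a subnetwork of $N_{\sigma^+}$. Conversely, suppose that $N_{\beta^+}$ is a subnetwork of $N_{\sigma^+}$. Then $\beta^+$, possibly with its first two entries exchanged, occurs as a pattern in $\sigma^+$. The remaining entries of this occurrence avoid the first two positions of $\sigma^+$. They form an occurrence of $\beta$ in $\sigma$.
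\end{proof}

\section{Discussion}\label{sec:disc}
We have shown that {\sc Network Containment} takes linear time for all tree-child networks, and for reticulation-visible networks of bounded degrees. Tree-child sequences characterize containment in tree-child networks without parallel edges. On the other hand, an efficient algorithm for {\sc Tree Containment} on a class does not guarantee one for {\sc Network Containment}, unless P $=$ NP.

For reticulation-visible networks, parts (ii) and (iii) of Theorem~\ref{thm:rv} give polynomial time only, and we do not know whether linear time is possible there. In case (iii), the obstacle in our approach is that a node of high outdegree may be evaluated again each time it receives a pin.

The networks in Theorem~\ref{thm:hard} have long paths of reticulations. In a nearly stable network, such paths have at most two nodes, and {\sc Tree Containment} takes linear time \citep{gambette}. We leave open whether {\sc Network Containment} is tractable on this class.

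Finally, we have used the definition of containment of \citet{jm}, in which only the high-degree nodes of $N'$ may be resolved. \citet{uz} also give a polynomial-time algorithm for a tree and a tree-child network when the multifurcations of both may be resolved. It would be interesting to know whether Algorithm~\ref{alg:tc} can be adapted to that variant.

\end{document}
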